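\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\let\le=\leqslant
\let\ge=\geqslant
\numberwithin{equation}{section}

\begin{document}

\title{Positive laws on word values and verbal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez-Alcober and Shumyatsky asked whether a verbal subgroup $w(G)$ must
satisfy a positive law if the set of $w$-values does. We settle this question
for multilinear commutator words and finitely generated residually-$p$ groups.
For every prime $p$ the answer is affirmative if $w$ is a simple commutator and
negative otherwise. Finitely generated counterexamples exist for every
nontrivial word in the second derived subgroup of a free group, and infinitely
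generated ones for every nontrivial commutator word.
\end{abstract}

\maketitle

\section{Introduction}

A subset $X$ of a group satisfies a \emph{positive law} if there are two distinct
words $\alpha,\beta$ of a free monoid that take the same value whenever the
variables are replaced by elements of~$X$. The \emph{degree} of the law is the
larger of the two lengths. The basic examples are due to Mal'cev \cite{mal} and
to Neumann and Taylor \cite{nt}. If
$$
\alpha_0=u,\qquad \beta_0=v,\qquad
\alpha_{i+1}=\alpha_i\beta_i,\qquad \beta_{i+1}=\beta_i\alpha_i,
$$
then $\alpha_c=\beta_c$ holds in every nilpotent group of class at most~$c$.
Conversely, Burns, Macedo\'nska and Medvedev \cite{bmm} showed that a residually
finite group with a positive law is nilpotent-by-(finite exponent).

For a group word $w$, let $G_w$ be the set of $w$-values in a group $G$, and let
$w(G)=\langle G_w\rangle$. Fern\'andez-Alcober and Shumyatsky \cite{fs1,fs2}
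raised the following question: \emph{if $G_w$ satisfies a positive law, must
$w(G)$ satisfy a (possibly different) positive law?} Their main setting was that
of finitely generated residually-$p$ groups. We answer the question in this
setting for all \emph{multilinear commutator words}, that is, for commutators
with any arrangement of brackets in pairwise distinct variables. We call such a
word \emph{simple} if each of its brackets has a variable as one of the two
entries. The model example is $\gamma_k=[x_1,\dots,x_k]$.

\begin{theorem}\label{main}
Let $w$ be a multilinear commutator word and $p$ a prime. The following are
equivalent.

{\rm (a)} If $G$ is a finitely generated residually-$p$ group and $G_w$
satisfies a positive law, then $w(G)$ satisfies a positive law.

{\rm (b)} The word $w$ is simple.
\end{theorem}

The closest earlier result is that of Fern\'andez-Alcober and Shumyatsky
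\cite{fs2}, who proved (a) for $w=\gamma_k$ when $p$ lies outside a finite set
of exceptional primes depending on the data. Acciarri and Fern\'andez-Alcober
studied the question for powerful pro-$p$ groups \cite{af2}. They also gave
infinitely generated counterexamples to its analogue for normal
commutator-closed generating sets \cite{af1}.

Both implications in Theorem~\ref{main} hold in stronger forms. The first of
these has no exceptional primes, and the resulting law does not depend on~$p$.

\begin{theorem}\label{t-pos}
Let $G$ be a $d$-generator residually nilpotent group in which the
$\gamma_k$-values satisfy a positive law of degree~$\ell$. Then $\gamma_k(G)$
satisfies a positive law depending only on $d$, $k$ and~$\ell$.
\end{theorem}

The counterexamples do not require the word to be multilinear. Below, $F$ is the
free group on the variables of~$w$.

\begin{theorem}\label{t-neg}
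Let $1\ne w\in F''$. There are an integer $n$ and a finitely generated soluble
group $G$, residually-$p$ for every prime $p$, such that

{\rm (a)} any two $w$-values generate a nilpotent subgroup of class at most $n$,
so that $G_w$ satisfies the law $\alpha_n=\beta_n$;

{\rm (b)} every $w$-value is a left $n$-Engel element of $G$;

{\rm (c)} $w(G)$ satisfies no positive law.
\end{theorem}

If finite generation is dropped, then the question can be answered for all
words.

\begin{theorem}\label{t-inf}
Let $w\ne1$. If $w\notin F'$, then every group $G$ in which $G_w$ satisfies a
positive law itself satisfies a positive law. If $w\in F'$, then there is an
abelian-by-nilpotent group, residually-$p$ for every $p$, with properties
{\rm (a)--(c)} of Theorem~\ref{t-neg}.
\end{theorem}

Bastos and Shumyatsky \cite{bs} proved that if $G$ is a finitely generated
profinite group in which every $\gamma_k$-value has a $p$-power that is Engel,
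then $\gamma_k(G)$ is locally virtually nilpotent. Our examples show that this
does not extend to the remaining multilinear commutator words.

\begin{corollary}\label{c-pro}
For every $1\ne w\in F''$ and every prime $p$ there is a finitely generated
soluble pro-$p$ group in which all $w$-values are $n$-Engel for some $n$, but
the closed verbal subgroup is not locally virtually nilpotent.
\end{corollary}

Two cases are not decided here: simple commutators in finitely generated
residually finite groups that are not residually nilpotent, and, for finitely
generated groups, the other words in $F'\setminus F''$.

Theorem~\ref{t-pos} is derived from a result on finite groups.

\begin{theorem}\label{t-fin}
For all $d,\ell\ge1$ and $k\ge2$ there is a number $c$ with the following
property. If $p$ is any prime and $G$ is a $d$-generator finite $p$-group whose
$\gamma_k$-values satisfy a positive law of degree $\ell$, then every
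$2$-generator subgroup of $\gamma_k(G)$ has a nilpotent normal subgroup of class
at most $c$ and index at most~$c$.
\end{theorem}

As in \cite{fs2}, the proof uses Zelmanov's theorem on Lie algebras with a
polynomial identity. A positive law makes every $\gamma_k$-value act on abelian
normal subgroups as a root of a fixed integer polynomial. For finitely many $p$
this polynomial may have roots that are $p$-adically close to $1$ without being
roots of unity, and the main point is to show that such roots cannot occur as
eigenvalues. The counterexamples use Grassmann envelopes, a standard device in
the theory of polynomial identities \cite{kem}. In these examples $w$ has
infinite width, a phenomenon first found in finitely generated soluble groups by
Roman'kov \cite{rom}.

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and long commutators are
left-normed. Abelian normal subgroups are regarded as right modules and written
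additively when convenient. The expression ``$(a,b,\dots)$-bounded'' means
bounded above in terms of $a,b,\dots$ only. For $k\ge2$ we often use the fact
that $[x,g]$ is a $\gamma_k$-value whenever $x$ is.

\section{Bounding the additive rank of rings of operators}\label{s-rank}

In this section we show that boundedly many $\gamma_k$-values generate a small
ring of operators on any abelian normal subgroup. We begin with two well-known
lemmas, including the proofs for completeness.

\begin{lemma}\label{l-h}
For every positive law of degree $\ell$ there is a monic polynomial
$h\in\mathbb Z[\xi]$ of degree at most $\ell$ with the following property. If
$X$ is a normal subset of a group $G$ satisfying the law and $A$ is an abelian
normal subgroup of $G$, then $h(x)=0$ in $\operatorname{End}A$ for all $x\in X$.
\end{lemma}

\begin{proof}
If the lengths of $\alpha$ and $\beta$ differ by $e>0$, then $x^e=1$ for
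$x\in X$, and we take $h=\xi^e-1$. Otherwise some variable occupies different
sets of positions $I\ne J$ in $\alpha$ and~$\beta$. For $a\in A$ substitute
$x^a=x[x,a]$ for this variable and $x$ for all others. Since $[x,a]=a(1-x)$, we
obtain
$$
a(1-x)\Big(\sum_{i\in I}x^{\ell-i}-\sum_{i\in J}x^{\ell-i}\Big)=0.
$$
The polynomial in $x$ occurring here has leading coefficient $\pm1$.
\end{proof}

\begin{lemma}[see \cite{seg}]\label{l-width}
In a $d$-generator nilpotent group $G$ every element of $\gamma_k(G)$ is a
product of $d^{k-1}$ values of~$\gamma_k$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_d$ generate $G$. We show by induction on the class $c\ge k$
that every element of $\gamma_k(G)$ has the form
$\prod_{\mathbf i}[x_{\mathbf i},g_{i_2},\dots,g_{i_k}]$, where $\mathbf i$ runs
over all $(k-1)$-tuples of indices. For $x\in G$ and $u\in\gamma_{c-k+1}(G)$ we
have
$$
[xu,g_{i_2},\dots,g_{i_k}]=[x,g_{i_2},\dots,g_{i_k}]\,[u,g_{i_2},\dots,g_{i_k}],
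$$
and the last factors generate the central subgroup $\gamma_c(G)$. Hence an
expression valid modulo $\gamma_c(G)$ can be corrected to an exact one.
\end{proof}

We need the following deep result.

\begin{theorem}[{\cite[Theorem~1.1]{zel}}]\label{t-zel}
Let $L$ be a Lie algebra over a field that satisfies a nontrivial polynomial
identity and is generated by $a_1,\dots,a_r$. If every commutator in the $a_i$
is ad-nilpotent, then $L$ is nilpotent.
\end{theorem}

Suppose that the identity is multilinear of degree at most $t$ and all indices
of ad-nilpotency are at most~$n$. Then the class is $(r,t,n)$-bounded,
independently of the field. Indeed, it suffices to apply the theorem to the
subalgebra generated by the $a_i$ in an ultraproduct of algebras of growing
class.

\begin{proposition}\label{p-rank}
Let $k\ge2$, let $G$ be a finite $p$-group whose $\gamma_k$-values satisfy a
positive law of degree $\ell$, and let $A$ be an abelian normal subgroup of~$G$.
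Let $H=\langle x_1,\dots,x_r\rangle$, where the $x_i$ are $\gamma_k$-values.
There is a $(k,\ell,r)$-bounded number $c$ such that, if $\rho_1,\dots,\rho_s$
is a list of all simple commutators of weight at most $c$ in the $x_i$, then the
subring $S$ of $\operatorname{End}A$ generated by $H$ is additively generated by
the products
\begin{equation}\label{e-span}
(\rho_1-1)^{e_1}\cdots(\rho_s-1)^{e_s},\qquad 0\le e_i<\ell .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $A\ne1$. The algebra $\bar S=S/pS$ is a quotient of
$\mathbb F_pH$. Let $J$ be the image of the augmentation ideal, which is
nilpotent. The algebra $\operatorname{gr}\bar S=\bigoplus J^i/J^{i+1}$ is
generated by the classes $a_i$ of the $x_i-1$. Let $L$ be its Lie subalgebra
generated by the~$a_i$.

If $\rho$ is a commutator of weight $j$ in the $x_i$, then $\rho-1\in J^j$, and
its class $\bar\rho$ in $J^j/J^{j+1}$ is the corresponding Lie commutator in
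the~$a_i$. The element $\rho$ is a $\gamma_k$-value and is unipotent in
$\bar S$, so $(\rho-1)^\ell=0$ in $\bar S$ by Lemma~\ref{l-h}. Hence
$\bar\rho^{\,\ell}=0$ and $(\operatorname{ad}\bar\rho)^{2\ell-1}=0$.

Next we find an identity of $L$ whose degree is bounded independently of~$p$.
The argument is a version of that of Wilson and Zelmanov \cite{wz}. Substituting
words $\gamma_k$ in disjoint sets of variables into $\alpha\beta^{-1}$ gives a
nontrivial law $\lambda$ of $G$, of $(k,\ell)$-bounded length $|\lambda|$. Write
$\lambda=u_{i_1}^{n_1}\cdots u_{i_q}^{n_q}$ with all $n_j\ne0$ and
$i_j\ne i_{j+1}$, and let $q_j$ be the $p$-part of~$n_j$. In the Magnus
expansion $u_i\mapsto1+U_i$ of $\lambda$ over $\mathbb F_p$, the monomial
$U_{i_1}^{q_1}\cdots U_{i_q}^{q_q}$ has coefficient
$\prod_j\binom{n_j}{q_j}\ne0$. Write this monomial as $U_{j_1}\cdots U_{j_t}$,
where $1\le t\le|\lambda|$.

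Replace each $u_i$ in $\lambda$ by the product of those variables $z_b$ for
which $j_b=i$, taken in decreasing order of~$b$. We obtain a law
$\mu(z_1,\dots,z_t)$. In its expansion $z_b\mapsto1+Z_b$ the monomial
$Z_1\cdots Z_t$ arises only from $U_{j_1}\cdots U_{j_t}$. Thus the part
$f(Z_1,\dots,Z_t)$ of this expansion that is linear in each $Z_b$ is nonzero.
For $I\subseteq\{1,\dots,t\}$ let $\mu_I$ be obtained from $\mu$ by setting
$z_b=1$ for $b\notin I$. The element
$$
\sum_I(-1)^{t-|I|}\mu_I
$$
vanishes in every representation of $H$, since each $\mu_I$ is a law. Its
expansion is $f$ plus monomials of degree greater than $t$ involving all
the~$Z_b$.

Now let $H$ act on $\bar S$ by conjugation. For a commutator $\rho$ of weight
$j$, the map $y\mapsto y^\rho-y$ takes $J^i$ into $J^{i+j}$ and induces
$y\mapsto[y,\bar\rho]$ on $\operatorname{gr}\bar S$. Substitute such commutators
for the $z_b$ and take the leading term. It follows that $f$ vanishes on the
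operators $\operatorname{ad}\bar\rho$. As the elements $\bar\rho$ span $L$, this
algebra satisfies the nontrivial multilinear identity
$\sum_\sigma f_\sigma[y,z_{\sigma(1)},\dots,z_{\sigma(t)}]=0$, where the
$f_\sigma$ are the coefficients of~$f$.

By Theorem~\ref{t-zel} the class of $L$ is at most a $(k,\ell,r)$-bounded
number $c$, so that $\bar\rho_1,\dots,\bar\rho_s$ span~$L$. Therefore
$\operatorname{gr}\bar S$ is spanned by the ordered monomials
$\bar\rho_1^{\,e_1}\cdots\bar\rho_s^{\,e_s}$ with $e_i<\ell$, and the products
\eqref{e-span} span $S/pS$. Since $S$ is a finite abelian $p$-group, they
generate~$S$.
\end{proof}

\section{Bounding two-generator subgroups of finite $p$-groups}\label{s-fin}

This section is devoted to Theorem~\ref{t-fin}. The following key proposition
excludes the unwanted eigenvalues. An element $u$ of an algebra is
\emph{unipotent} if $u-1$ is nilpotent, and the \emph{eigenvalues} of an
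algebraic element are the roots of its minimal polynomial.

\begin{proposition}\label{p-key}
Let $G$ be a group satisfying a nontrivial law, and let $N=\gamma_k(G)$, where
$k\ge2$. Suppose that $N$ is a group of units spanning a locally
finite-dimensional algebra $B$ over a field $\mathbb F$, and that the conjugation
action of $G$ on $N$ extends to an action by automorphisms of this algebra.
Assume further that $B$ has no nonzero $G$-invariant locally nilpotent ideals and
that all $\gamma_k$-values are roots of one nonzero polynomial
$h\in\mathbb F[\xi]$. Then $N$ is locally finite.
\end{proposition}

\begin{proof}
For $H\le N$ let $B_H$ be the span of~$H$. First we note that
\begin{equation}\label{e-unip}
\text{if $U\le N$ is normal in $G$ and consists of unipotent elements, then
$U=1$.}
\end{equation}
Indeed, let $H\le N$ be finitely generated. By Kolchin's theorem the normal
subgroup $U\cap H$ has nonzero fixed points on every irreducible $B_H$-module,
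and so acts trivially on it. Thus $(U\cap H)-1$ lies in the radical of~$B_H$.
Hence the $G$-invariant ideal $(U-1)B$ is locally nilpotent and must be zero.

For finitely generated $H\le N$ let $H^\circ$ be the intersection of $H$ with the
identity component of its Zariski closure in the group of units of
$\overline{\mathbb F}\otimes B_H$. Then $H^\circ$ has finite index in $H$, and
$H\le H_1$ implies $H^\circ\le H_1^\circ$. The union $N^\circ$ of all $H^\circ$
is therefore a normal subgroup of $G$, and $N/N^\circ$ is locally finite. Since
$H$ satisfies a law, it is virtually soluble by Tits' theorem \cite{tits}. By the
Lie--Kolchin theorem the derived subgroup of $H^\circ$ consists of unipotent
elements. Now \eqref{e-unip} shows that $N^\circ$ is abelian. The unipotent
elements of $N^\circ$ then form a normal subgroup of $G$, which is trivial for
the same reason. Consequently,
\begin{equation}\label{e-root}
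\text{if all eigenvalues of $y\in N$ are roots of unity, then $y$ has finite
order,}
\end{equation}
because some power of $y$ is a unipotent element of~$N^\circ$.

Let $y\in N^\circ$ and $u=[y,g_2,\dots,g_k]$, where $g_i\in G$. Every power
$u^j=[y^j,g_2,\dots,g_k]$ is a $\gamma_k$-value. So all powers of an eigenvalue
of $u$ are roots of $h$, and $u$ has finite order by \eqref{e-root}. Thus, if
$D$ is the torsion subgroup of $N^\circ$, then $N^\circ/D\le Z_{k-1}(G/D)$. In
particular, $N^\circ/D$ is central in $N/D$. By Schur's theorem, applied to
finitely generated subgroups, $N'D/D$ is locally finite. Hence the elements of
finite order in $N$ form a locally finite subgroup $E$, and $N/E$ is torsion-free
abelian. Every element of $N$ has a power in $N^\circ$, so
$N/E\le Z_{k-1}(G/E)$ and $G/E$ is nilpotent.

Suppose that $N\ne E$. Then the class $c$ of $G/E$ is at least $k$, and we can
choose $x=[g_1,\dots,g_c]\notin E$. For every $j\ge1$ the element
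$x_j=[g_1^j,g_2,\dots,g_c]$ is a $\gamma_k$-value congruent to $x^j$ modulo~$E$.
Choose $e\ge1$ with $x^e,x_j^e\in N^\circ$. These two elements commute, and
$x_j^ex^{-je}$ has finite order. After replacing $e$ by a multiple we have
$x_j^e=x^{je}$. It follows that, for every eigenvalue $\lambda$ of $x$ and every
$j$, the number $\lambda^j$ is the product of a root of $h$ and a root of unity.
The same root of $h$ occurs for two different $j$, so $\lambda$ is a root of
unity. By \eqref{e-root} we get $x\in E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-fin}]
Suppose that the theorem is false. Up to renaming variables there are only
finitely many laws of degree $\ell$. So for one such law there are $d$-generator
finite $p_i$-groups $G_i$, whose $\gamma_k$-values satisfy it, and elements
$y_i,y_i'\in\gamma_k(G_i)$ such that $\langle y_i,y_i'\rangle$ has no normal
subgroup of class at most $i$ and index at most~$i$.

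Let $A_i$ be a maximal abelian normal subgroup of $G_i$, so that
$C_{G_i}(A_i)=A_i$. Put $R_i=\operatorname{End}A_i$, and let $C_i$ be the prime
subring of~$R_i$. Denote by $G,A,R,C$ the corresponding ultraproducts over a
nonprincipal ultrafilter. Then $C_G(A)=A$, the subring $C$ is central in $R$, and
$G$ acts on $A$ through a homomorphism $G\to R^\times$. By Lemma~\ref{l-width}
the elements $y=(y_i)$ and $y'=(y_i')$ belong to $N=\gamma_k(G)$.

It suffices to prove that $H=\langle y,y'\rangle$ is virtually nilpotent. For
then $H$ is finitely presented, so $\langle y_i,y_i'\rangle$ is a quotient of $H$
for infinitely many $i$, contrary to the choice of these groups.

For a normal subgroup $H_0$ of finite index in $H$ and an integer $a\ge1$ put
$$
\Omega(H_0,a)=\{(u_1-1)\cdots(u_a-1)\mid u_1,\dots,u_a\in H_0\}\subseteq R.
$$
We claim that one of these sets is zero. Granting this, $H_0$ stabilizes a series
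of length $a$ in~$A$. Then $H_0/(H_0\cap A)$ is nilpotent, because $C_G(A)=A$,
and hence $H_0$ is nilpotent, as required.

Assume that the claim fails. Let $S$ be the subring of $R$ generated by $C$ and
the image of~$N$. The group $G$ acts on $S$ by conjugation. An ideal of $S$
contains $\Omega(H_0,a)$ as soon as it contains the finitely many products in
which the $u_i$ are taken from a fixed finite symmetric generating set of~$H_0$.
By Zorn's lemma there is a $G$-invariant ideal $P$ of $S$ that is maximal with
respect to containing none of the sets $\Omega(H_0,a)$.

Every nonzero $G$-invariant ideal of $S/P$ contains the image of some
$\Omega(H_0,a)$. This has two consequences. First, such an ideal is not locally
nilpotent, since otherwise $\Omega(H_0,ab)\subseteq P$ for some~$b$. Second, the
product of two such ideals is nonzero, since it contains the image of a set
$\Omega(H_0\cap H_1,a+b)$. In particular, the nonzero elements of the image
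$\bar C$ of $C$ are not zero divisors in $S/P$. Let $\mathbb F$ be the field of
fractions of $\bar C$. Then $S/P$ embeds in
$B=\mathbb F\otimes_{\bar C}(S/P)$, and $B$ has no nonzero $G$-invariant locally
nilpotent ideals.

A finite subset of $N$ lies in a subgroup generated by finitely many
$\gamma_k$-values. By Proposition~\ref{p-rank} the image of this subgroup in $R$
lies in the $C$-span of finitely many products \eqref{e-span}, and these belong
to~$S$. Thus $B$ is locally finite-dimensional. All $\gamma_k$-values are roots
of the polynomial $h$ of Lemma~\ref{l-h}, and $G$ satisfies a nontrivial law. Let
$N_0$ be the kernel of the map $N\to B^\times$, a normal subgroup of~$G$.
Proposition~\ref{p-key}, applied to $G/N_0$, shows that $N/N_0$ is locally
finite. Then $H\cap N_0$ has finite index in $H$ and
$\Omega(H\cap N_0,1)\subseteq P$. This contradicts the choice of~$P$.
\end{proof}

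\section{Groups acting on Grassmann envelopes}\label{s-gr}

The construction is easiest to see for $w=[[x_1,x_2],[x_3,x_4]]$. Take the
Grassmann ring on generators $\theta_i$, $i\in\mathbb Z$, and let it be acted on
by the units $1+\theta_i$ and by the shift of indices. A $w$-value acts as
multiplication by $1+2\eta\eta'$, where $\eta,\eta'$ are linear forms, and
$(\eta\eta')^2=0$. On the other hand, a product of $n$ nontrivial values with
disjoint supports acts as an element $y$ with $(y-1)^n\ne0$. For a general word
we replace the Grassmann ring by the envelope of a nilpotent Lie superalgebra.

Fix $c\ge2$ and $d\ge1$, and let $m$ be the even one of the numbers $c,c+1$. Note
that $m/2<c$. Let $T$ be a free abelian group with basis $t_1,\dots,t_d$, and let
$P$ be the free group on generators $y_e$, where $e=(j,t)$ with $1\le j\le d$ and
$t\in T$. We form $P\rtimes T$ by setting $ty_{(j,t')}t^{-1}=y_{(j,tt')}$.

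Let $\Lambda=\bigoplus\Lambda_i$ be the Grassmann algebra over $\mathbb Q$ on
generators $\theta_{e,s}$, where $e$ is as above and $1\le s\le m$. The group $T$
permutes the indices $e$ in the same way as in~$P$. Let
$\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_m$ be the free nilpotent
Lie superalgebra of class $m$ over $\mathbb Q$ on odd generators
$a_1,\dots,a_m$, graded by degree, and let $U=\bigoplus U_i$ be its universal
enveloping algebra. In degrees at most $m$ the algebra $U$ coincides with the
free associative algebra on the~$a_s$. The subspace $\mathfrak g_m$ is even and
central, so it generates a polynomial subalgebra of $U$ by the
Poincar\'e--Birkhoff--Witt theorem.

In the ordinary tensor product $\Lambda\otimes U$ consider
$$
\mathcal A=\bigoplus_{i\ge0}\Lambda_i\otimes U_i,\qquad
\mathcal L=\bigoplus_{i=1}^m\Lambda_i\otimes\mathfrak g_i .
$$
Here $\mathcal A$ is a graded algebra in which elements without constant term are
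nilpotent. The subspace $\mathcal L$ is a Lie algebra of class at most $m$ with
respect to the ordinary commutator. Hence $\exp\mathcal L$ is a nilpotent group
of class at most~$m$. Define a $T$-equivariant homomorphism
$\varphi\colon P\to\exp\mathcal L$ by
$$
\varphi(y_e)=(1+\theta_{e,1}\otimes a_1)\cdots(1+\theta_{e,m}\otimes a_m).
$$
Put $K=\varphi(P)$, and let $M$ be the additive subgroup of $\mathcal A$
generated by~$K$. Right multiplication by $K$ and the action of $T$ together give
an action of $K\rtimes T$ on~$M$. We define
$$
\Gamma=\Gamma(c,d)=M\rtimes(K\rtimes T).
$$

\begin{lemma}\label{l-res}
The group $\Gamma$ is finitely generated, soluble, and residually-$p$ for every
prime~$p$.
\end{lemma}

\begin{proof}
Solubility is clear. The group is generated by the $t_j$, the
$\varphi(y_{(j,1)})$, and the identity element of the ring~$M$.

The monomials of degree $i$ in the $a_s$ generate a lattice $U_i^{\mathbb Z}$ in
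$U_i$. Let $q$ be a power of $p$, and let $\Lambda^{(q)}$ be the Grassmann algebra
over $\mathbb Z/q\mathbb Z$ on the finitely many generators obtained from the
$\theta_{(j,t),s}$ by reading $t$ modulo~$T^q$. The ring
$\mathcal A^{(q)}=\bigoplus_i\Lambda_i^{(q)}\otimes U_i^{\mathbb Z}$ has
$p$-power order, and its part $\mathcal A^{(q)}_+$ of positive degree is
nilpotent. Since $M$ consists of integral combinations of monomials, there is a
natural homomorphism from $\Gamma$ to the finite $p$-group
$$
\mathcal A^{(q)}\rtimes\big((1+\mathcal A^{(q)}_+)\rtimes T/T^q\big).
$$
A given nontrivial element of $\Gamma$ involves finitely many indices and
coefficients, so its image is nontrivial for large~$q$.
\end{proof}

The next lemma controls individual word values. Let $\delta$ be the dimension of
the odd part of~$\mathfrak g$.

\begin{lemma}\label{l-nil}
If $H\le K$ is generated by $r$ elements, then
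$\gamma_c(H)\subseteq1+\mathfrak o\otimes U$ for an ideal $\mathfrak o$ of
$\Lambda$ generated by at most $r\delta$ homogeneous elements of odd degree.
\end{lemma}

\begin{proof}
Expand the logarithms of the generators of $H$ in a homogeneous basis of
$\mathfrak g$, and let $\mathfrak o$ be generated by the coefficients of the odd
basis vectors. Modulo $\mathfrak o\otimes U$ the generators of $H$ are
exponentials of elements of
$\bigoplus_{i\text{ even}}\Lambda_i\otimes\mathfrak g_i$. This Lie algebra has
class at most $m/2<c$, so the image of $\gamma_c(H)$ is trivial.
\end{proof}

An ideal of $\Lambda$ generated by $n$ homogeneous elements of odd degree has
zero $(n+1)$st power. For products of many word values the behaviour is quite
different.

\begin{lemma}\label{l-big}
Let $W$ be a $T$-invariant normal subgroup of $P$ that is contained in
$\gamma_c(P)$ but not in $\gamma_{c+1}(P)$. Then $\varphi(W)$ contains pairwise
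commuting elements $z_1,z_2,\dots$ such that
$$
(z_1^{e_1}\cdots z_n^{e_n}-1)^n\ne0
$$
in $\mathcal A$ for all positive integers $n,e_1,\dots,e_n$.
\end{lemma}

\begin{proof}
Choose an element of $W\setminus\gamma_{c+1}(P)$. The leading term of its Magnus
expansion $y_e\mapsto1+Y_e$ is a nonzero homogeneous polynomial of degree~$c$. If
$m=c+1$, replace this element by its commutator with a generator $y_e$ such that
$Y_e$ does not occur in that polynomial. In either case we obtain
$z\in W\cap\gamma_m(P)$ whose expansion has a nonzero leading term $f$ of
degree~$m$.

We have $\varphi(z)=\exp\zeta$ with $\zeta\in\Lambda_m\otimes\mathfrak g_m$.
Comparing terms of degree $m$ shows that $\zeta$ is obtained from $f$ by the
substitution $Y_e\mapsto\sum_s\theta_{e,s}\otimes a_s$. The coefficient of
$a_1\cdots a_m$ in the image of a monomial $Y_{e_1}\cdots Y_{e_m}$ is
$\theta_{e_1,1}\cdots\theta_{e_m,m}$. For distinct monomials these coefficients
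are linearly independent, so $\zeta\ne0$.

Choose $T$-conjugates $z_i=\exp\zeta_i$ of $\varphi(z)$ such that the $\zeta_i$
involve pairwise disjoint sets of generators of~$\Lambda$. The $\zeta_i$ commute,
and the component of degree $mn$ of $(z_1^{e_1}\cdots z_n^{e_n}-1)^n$ is
$(e_1\zeta_1+\dots+e_n\zeta_n)^n$. The part of it that has degree $m$ in each of
the $n$ sets of generators is
$$
n!\,e_1\cdots e_n\,\zeta_1\cdots\zeta_n .
$$
This is nonzero, because the sets are disjoint and $\mathfrak g_m$ generates a
polynomial algebra.
\end{proof}

\begin{proposition}\label{p-ex}
Let $1\ne w\in F'$, where $F$ has rank $d$, and let $G$ be either $\Gamma(c,d)$
or its subgroup $MK$. Suppose that

{\rm (i)} for some $r$, the image in $K$ of every $w$-value of $G$ lies in
$\gamma_c(H)$ for an $r$-generator subgroup $H\le K$;

{\rm (ii)} $w(G)$ contains $\varphi(W)$ for a subgroup $W$ as in
Lemma~\ref{l-big}.

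\noindent Then $G$ has properties {\rm (a)--(c)} of Theorem~\ref{t-neg}.
\end{proposition}

\begin{proof}
Note that $G'\le MK$ and $\gamma_{m+1}(MK)\le M$. Let $Y$ be generated by two
$w$-values. By Lemma~\ref{l-nil} the image of $Y$ in $K$ lies in
$1+\mathfrak o\otimes U$, where $\mathfrak o^{2r\delta+1}=0$. Hence the commutator
of $M$ with $2r\delta+1$ copies of $Y$ is trivial. It follows that $Y$ has class
at most $m+2r\delta+1$. If $x\in Y$ and $g\in G$, then the commutator of $g$ with
$m+1$ copies of $x$ lies in~$M$. Thus (a) and (b) hold with $n=m+2r\delta+2$.

Suppose that $w(G)$ satisfies a positive law. Apply Lemma~\ref{l-h} with $X=w(G)$
and $A=M$. Evaluating at the identity element of the ring $M$, we see that the
elements $y_n=z_1\cdots z_n$ from Lemma~\ref{l-big} are roots in $\mathcal A$ of
one nonzero polynomial~$h$. But $y_n$ is unipotent and $(y_n-1)^n\ne0$, so its
minimal polynomial over $\mathbb Q$ has degree greater than~$n$. This is
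impossible for $n\ge\deg h$, which proves~(c).
\end{proof}

\section{Main results}\label{s-main}

We now deduce the results stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{t-pos}]
For $k=1$ there is nothing to prove, so let $k\ge2$. Finitely generated nilpotent
groups are residually finite. Hence $G$ is a subdirect product of $d$-generator
finite groups of prime-power order, and in each of them the $\gamma_k$-values
satisfy the given law. Let $c$ be the number from Theorem~\ref{t-fin} and put
$e=c!$. For any $u,v\in\gamma_k(G)$ the images of $u^e$ and $v^e$ in each of these
finite groups generate a subgroup of class at most~$c$. Therefore $\gamma_k(G)$
satisfies the positive law $\alpha_c(u^e,v^e)=\beta_c(u^e,v^e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-neg}]
Let $x_1,\dots,x_d$ be the variables of~$w$. The free group $F'$ is residually
nilpotent, so $w\in\gamma_c(F')\setminus\gamma_{c+1}(F')$ for some $c$, and
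$c\ge2$ since $w\in F''$. We take $G=\Gamma(c,d)$. In view of Lemma~\ref{l-res} it
remains to verify the hypotheses of Proposition~\ref{p-ex}.

There are finitely many elements $v_1,\dots,v_r\in F'$ with
$w\in\gamma_c(\langle v_1,\dots,v_r\rangle)$. Their values in $K\rtimes T$ lie in
$K$, so (i) holds.

For (ii) put $W=w(P\rtimes T)$. This is a normal subgroup of $P\rtimes T$
contained in $\gamma_c(P)$, and $\varphi(W)\le w(G)$. Consider the homomorphism
$$
\iota\colon F\to P\rtimes T,\qquad x_j\mapsto y_{(j,1)}t_j .
$$
Identify $T$ with $F/F'$, and choose a transversal $\tau\colon T\to F$ with
$\tau(1)=1$. For $v\in F'$ the word $\iota(v)\in P$ lists the edges of the loop
traced by $v$ in the Cayley graph of~$T$. Hence the homomorphism
$$
P\to F',\qquad y_{(j,t)}\mapsto\tau(t)\,x_j\,\tau(tt_j)^{-1},
$$
takes $\iota(v)$ to~$v$. Since $w\notin\gamma_{c+1}(F')$, the element
$\iota(w)\in W$ does not belong to $\gamma_{c+1}(P)$.
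\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-inf}]
If $w\notin F'$, then some variable has exponent sum $\pm e$ with $e>0$, and all
$e$th powers are $w$-values. Replacing each variable in the positive law by its
$e$th power gives a positive law of~$G$.

If $w\in F'$, then $w\in\gamma_c(F)\setminus\gamma_{c+1}(F)$ for some $c\ge2$. Let
$G$ be the subgroup $MK$ of $\Gamma(c,d)$. It is abelian-by-nilpotent, and it is
residually-$p$ for all $p$ by Lemma~\ref{l-res}. The hypotheses of
Proposition~\ref{p-ex} hold with $r=d$ and $W=w(P)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-pro}]
Let $G$ be the group constructed for Theorem~\ref{t-neg}, regarded as a subgroup
of its pro-$p$ completion $\widehat G$. Property (b) is a law, so it holds in
$\widehat G$. The closure of $M$ is an abelian normal subgroup. Let $v$ be the
identity element of the ring $M$, and let $z_i\in w(G)$ be given by
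Lemma~\ref{l-big}.

We choose inductively powers $e_1<e_2<\cdots$ of $p$ and open normal subgroups
$O_n$ of $\widehat G$. Given $e_1,\dots,e_n$, put $y_n=z_1^{e_1}\cdots z_n^{e_n}$.
By Lemma~\ref{l-big} the element $v(y_n^{n!}-1)^n$ of $M$ is nonzero. Choose $O_n$
not containing it, and then choose $e_{n+1}$ divisible by $|\widehat G:O_n|$. The
sequence $y_n$ converges to an element $y$ of the closed verbal subgroup, and
$y\equiv y_n\pmod{O_n}$. Therefore $v(y^{n!}-1)^n\ne0$ for all~$n$.

The element $u=[v,y]=v(y-1)$ also lies in the closed verbal subgroup. For any
$e,a\ge1$ the polynomial $(\xi-1)(\xi^e-1)^a$ divides $(\xi^{n!}-1)^n$ for large
$n$, so $u(y^e-1)^a\ne0$. Hence $\langle u,y\rangle$ is not virtually nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $w$ is simple of weight~$k$. The identity
$[g,x]=[x,g]^{-1}=[x^g,g^{-1}]$ and induction on $k$ show that $G_w$ coincides
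with the set of $\gamma_k$-values. So (a) follows from Theorem~\ref{t-pos}.

If $w$ is not simple, then it contains a bracket both of whose entries have weight
at least~$2$. In this case $1\ne w\in F''$, and (a) fails by Theorem~\ref{t-neg}.
\end{proof}

\end{document}
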